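\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathcal B}
\newcommand{\Gen}{\mathcal G}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Tab}{\mathcal T_\varepsilon(Q)}
\newcommand{\eps}{\varepsilon}

\title{Fibered Barcodes in Near-Linear Space}
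\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{fibered barcode} of a bipersistence module records the barcode along every line of non-negative slope. For a module with $m$ generators and relations, the augmented arrangement of Lesnick and Wright stores it in $O(m^5)$ space. We show that near-linear space suffices if each bar's length may be off by a factor of $1+\eps$. For grades in a $\Delta\times\Delta$ grid, we introduce a data structure of size $O(m\,\eps^{-2}\log^2\Delta)$, called a \emph{lifetime table}. Given any line, it returns in near-linear time a barcode with the correct number of bars, with every birth exact, and with every length correct up to this factor, however short the bar. The table is built from $O(\eps^{-2}\log^2\Delta)$ ordinary persistence computations on matrices of linear size. It can therefore be computed in matrix multiplication time up to this many repetitions, and in near-linear time for homology in degree zero. We also prove a lower bound showing that the size of the table is optimal, in its dependence on $m$, $\eps$ and $\Delta$, up to a factor of $O(\log m)$ whenever that size is at most quadratic. In particular, no exact data structure has subquadratic size.
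\end{abstract}

\section{Introduction}

\subsection{Overview}
One-parameter persistent homology is practical in large part because its output is small. A filtration with $m$ simplices has at most $m$ bars, and one matrix reduction finds them all. Many data sets call for two parameters, such as scale and density, and then no barcode is available \cite{CZ,BL}. A standard substitute is to restrict the two-parameter module to lines. The resulting family of barcodes is the \emph{fibered barcode} \cite{Cerri,LW15}. It is stable and easy to interpret, and it is the invariant which the software RIVET lets its users explore.

The difficulty is its size. Lesnick and Wright \cite{LW15,LW25} store the fibered barcode in an \emph{augmented arrangement}, which keeps one barcode template for each combinatorial type of line. For a presentation with $m$ generators and relations, their bounds on size and construction time are both $O(m^5)$. The rank invariant, which carries the same information, can be computed in cubic time and space \cite{CDMW}. Even this is prohibitive for large inputs. The usual remedy is to snap all grades to a coarse grid. Snapping has an additive error, so it can erase every bar shorter than the mesh, and it is poorly suited to data with features at several scales.

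In this paper, we show that the fibered barcode becomes almost as cheap as a single barcode once we allow a small \emph{relative} error in the length of each bar. For fixed accuracy and polynomially bounded integer grades, our data structure has size $O(m\log^2m)$, and it is obtained from $O(\log^2m)$ ordinary matrix reductions. From these reductions one can read off the barcodes along all lines. No bar is lost and none is invented. The presentation is not needed at query time, and the data structure can be far smaller than the presentation matrix, which may have order $m^2$ entries. We prove that some error is unavoidable in subquadratic space, and we determine the trade-off between error and space up to a logarithmic factor.

In the rest of this introduction, we make the notion of error precise, describe the data structure, state the results, and discuss earlier work.

\subsection{The Fibered Barcode and Its Approximations}
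Fix a field $\kk$. A \emph{bipersistence module} $M$ is a functor from the product poset $\R^2$ to $\kk$-vector spaces. We write $M_a$ for its spaces and $M_{a,a'}$ for its maps. All our modules are finitely presented. By a \emph{line} we mean an affine line $\ell\subset\R^2$ of non-negative, possibly infinite, slope, identified with $\R$ by an increasing affine parameterization. The restriction $M^\ell$ has a barcode $\B(M^\ell)$, a finite multiset of \emph{bars} $[b,d)$ with $b<d\le\infty$ \cite{ZC}. We call $b$ the \emph{birth} and $d$ the \emph{death} of the bar. The fibered barcode is the map $\ell\mapsto\B(M^\ell)$.

\begin{definition}\label{def:approx}
A barcode $\B'$ is an \emph{$\eps$-approximation} of a barcode $\B$ if there is a bijection $\B\to\B'$ taking each bar $[b,d)$ to a bar $[b,d')$, where $d'=\infty$ if $d=\infty$, and otherwise
\[|d'-d|\le\eps\,(d-b).\]
\end{definition}

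This condition does not depend on the parameterization of the line, and it has no preferred scale. It bounds the bottleneck error by $\eps$ times the length of the longest finite bar. More generally, it bounds the $p$-Wasserstein error by $\eps$ times the $p$-norm of the vector of finite bar lengths.

\subsection{The Lifetime Table}\label{sec:idea}
Suppose that $M$ is given by a presentation $Q$ with grades in $[\Delta]^2$, where $[\Delta]=\{1,\ldots,\Delta\}$ and $\Delta\geq2$. A generator $g$ appears on a line when the line crosses one of the two rays that go up and to the right from the grade of $g$. By the elder rule, the bar of $g$ ends when $g$ becomes a combination of relations and of generators that appeared earlier.

Fix a vector $w\ge0$, and slide a point $a$ along one of the two rays. Consider the question of whether the bar born at $a$ has ended by the point $a+w$. As $a$ moves outward, the earlier generators and the available relations both accumulate. The answer therefore changes at most once, and \emph{one number} records it for the entire ray. The \emph{lifetime table} $\Tab$ stores this number for each generator, each of its two rays, and each $w$ in a logarithmically spaced grid. A query finds where the line crosses the rays of $g$, and then searches the grid for the first offset at which the bar has ended.

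\subsection{Main Results}
Throughout, $0<\eps\le1$, $m\ge2$, and
\[K=3+\lceil\eps^{-1}\log_2\Delta\rceil .\]
We use the real RAM with the floor function, and field operations have unit cost. Size is measured in words that hold $O(\log(m\Delta))$ bits. We let $\omega>2$ be any exponent such that $n\times n$ matrices over $\kk$ can be multiplied in time $O(n^\omega)$.

\begin{theorem}\label{thm:build}
Let $Q$ be a presentation of $M$ with a total of $m$ generators and relations, and with grades in $[\Delta]^2$.
\begin{enumerate}[label=(\roman*)]
\item $\Tab$ has size $O(mK^2)$, and it can be encoded in $O(mK^2\log m)$ bits.
\item $\Tab$ can be read off from the persistence pairings of at most $2K^2+2$ matrices. Each has at most $2m$ rows, at most $m$ columns, and at most $2m$ more non-zero entries than $Q$. In particular, $\Tab$ can be computed in $O(m^\omega K^2)$ time and $O(m^2+mK^2)$ memory.
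\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:query}
The table $\Tab$ supports the following queries.
\begin{enumerate}[label=(\roman*)]
\item For any line $\ell$, we can find an $\eps$-approximation of $\B(M^\ell)$ in time $O(m\log^2K)$.
\item In additional time $O(m\log m)$, we can find one that also has the same multiset of deaths as $\B(M^\ell)$.
\item Fix $\delta>0$. With $O(m\log m)$ additional space, the time in (i) can be replaced by $O(m^{1/2+\delta}+k\log^2K)$ for lines of positive, finite slope. Here $k=|\B(M^{\ell'})|$, where $\ell'=\ell$ if $\ell$ avoids $\Z^2$, and otherwise $\ell'$ is a sufficiently small upward translate of $\ell$.
\item With $O(mK^2)$ additional space, given $a\le a'\in\R^2$, we can find in time $O(\log m+\log K)$ an integer between $\rank M_{a,\,a'+\eps(a'-a)}$ and $\rank M_{a,a'}$.
\end{enumerate}
\end{theorem}

Part (ii) says that all endpoints can be reported exactly, so that the only error is in how they are paired. The additional structures in (iii) and (iv) are built from the table in time $O(m^{1+\delta}+K^2m\log m)$.

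It is not necessary to compute a presentation first. A \emph{bifiltered complex} is a finite simplicial complex with a grade for each simplex, such that the grade of a face is at most that of the simplex.

\begin{theorem}\label{thm:complex}
Let $M$ be the degree-$p$ homology of a bifiltered complex with $m$ simplices and grades in $[\Delta]^2$. A table of size $O(mK^2)$ supporting the queries of Theorem~\ref{thm:query} can be computed from the boundary matrices by $O(K^2)$ matrix reductions of size $O(m)$, in time $O(m^\omega K^2)$. For $p=0$, it can be computed in time $O(K^2m\log m)$.
\end{theorem}

Our last main result applies to every data structure, however long it takes to build or to query.

\begin{theorem}\label{thm:lower}
Let $m\ge8$, $\Delta\ge m^2$ and $\eps\le1/12$. Suppose that each presentation with at most $m$ generators and relations, and with grades in $[\Delta]^2$, is assigned a bit string which determines an $\eps$-approximation of $\B(M^\ell)$ for every line $\ell$. Then some string has length
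\[\Omega\bigl(m\cdot\min\{m,K^2\}\bigr),\]
where the implied constant is absolute.
\end{theorem}

Thus, when $K^2\le m$, the lifetime table is within a factor $O(\log m)$ of the smallest possible encoding. Taking $\eps$ small shows that exact answers require $\Omega(m^2)$ bits.

Theorems \ref{thm:build}\,(i), \ref{thm:query}, \ref{thm:build}\,(ii), \ref{thm:complex} and \ref{thm:lower} are proven in Sections \ref{sec:def}, \ref{sec:query}, \ref{sec:reduce}, \ref{sec:complex} and \ref{sec:lower}, respectively.

\begin{remark}
One query reveals the number of infinite bars along a diagonal line, and hence the rank of the matrix $Q$. So the construction time in Theorem~\ref{thm:build} cannot be improved by more than the factor $K^2$ without a faster algorithm for matrix rank. The reductions are independent of one another, and any one-parameter persistence algorithm can be used for them. We have not carried out experiments.
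\end{remark}

\begin{remark}
Grades with $\beta$ bits of fixed-point precision correspond to $\Delta=2^\beta$. For arbitrary real grades, a variant of the table has size $O(m\,\eps^{-2}\log^2m)$. Its error is measured by the number of grid lines that a bar crosses instead of by length; see Remark~\ref{rem:real}.
\end{remark}

\subsection{Related Work}

\subsubsection*{Exact Representations}
The augmented arrangement \cite{LW15,LW25} has size $O(m\kappa^2)$ and query time $O(\log\kappa+k)$, where $\kappa=O(m^2)$ is the size of the grid spanned by the grades and $k$ is the output size. Morozov and Patel \cite{MP} compute the M\"obius inversion of the rank invariant of a bifiltration with $m$ simplices in time $O(m^4)$. Clause, Dey, M\'emoli and Wang \cite{CDMW} do so in time $O(m^3)$, and they bound the size of the signed barcode \cite{BOO} by $O(m^3)$. Kerber et al.~\cite{Kerber} share column operations among the lines of a family, leaving a partial reduction to be done for each query. To our knowledge, no earlier method gives a worst-case guarantee for every bar on every line in subquadratic space.

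\subsubsection*{Approximations}
Snapping \cite{LW25} and the module approximation of Loiseaux, Carri\`ere and Blumberg \cite{LCB} have additive guarantees. Sparse filtrations \cite{Sheehy,Alonso} have multiplicative guarantees of another kind. Their error is proportional to the scale at which a bar lives, so a short bar at a large scale may disappear. They shrink the input, whereas we shrink the output, and the two steps can be combined.

\subsubsection*{Ideas Used in This Paper}
The closest precedent for our approach is the \emph{elder-rule staircode} of Cai, Kim, M\'emoli and Wang \cite{CKMW}. It represents the fibered barcode of degree-zero function-Rips homology exactly, by assigning a staircase to each generator. In their setting, the generators appear in the same order on all lines. In ours the order varies, and this is the reason for measuring offsets from a moving birth point. The segments of Section~\ref{sec:cost} are akin to the birth-curves of Br\"ustle, Oudot, Scoccola and Thomas \cite{BOST}. Ranks at a fixed offset underlie multiparameter landscapes \cite{Vipond}. Rounding ages to a geometric sequence is a familiar device in streaming algorithms \cite{DGIM}.

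For one fixed offset, our computation amounts to finding the grades of a basis for the kernel of a bigraded matrix. That problem was solved in cubic time by Lesnick and Wright \cite{LW22}. Dey, Lavrenko and Mukherjee \cite{DLM} recently computed minimal presentations in time $O(m^\omega)$. The short reduction that we use is in the spirit of kernel persistence \cite{CEHM}. The use of dynamic trees in degree zero follows Morozov and Scoccola \cite{MS}.

\subsection{Outline}
Section~\ref{sec:prelim} reviews presentations, the elder rule and matrix reduction. Section~\ref{sec:table} defines the lifetime table. Section~\ref{sec:query} gives the query procedures and proves their correctness, and Section~\ref{sec:compute} explains how to compute the table. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:higher} extends the construction to more than two parameters.

\section{Mathematical Preliminaries}\label{sec:prelim}

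\subsection{Presentations}
A \emph{presentation} $Q$ consists of a finite set $\Gen$ of generators, a finite set $\Rel$ of relations, a grade $\gr(s)=(s_1,s_2)\in[\Delta]^2$ for each $s\in\Gen\sqcup\Rel$, and a vector $Q_r\in\kk^{\Gen}$ for each $r\in\Rel$. We identify each generator with the corresponding basis vector of $\kk^{\Gen}$. We require that $Q_r$ involve only generators of grade at most $\gr(r)$. The presentation need not be minimal. For $a\in\R^2$, let
\[F_a=\Span\{g\in\Gen\mid\gr(g)\le a\},\qquad R_a=\Span\{Q_r\mid r\in\Rel,\ \gr(r)\le a\}.\]
The presented module is given by $M_a=F_a/R_a$, so for $a\le a'$,
\begin{equation}\label{eq:rank}
\rank M_{a,a'}=\dim(F_a+R_{a'})-\dim R_{a'}.
\end{equation}

\subsection{Restriction to a Path}
It is convenient to describe a line by the times at which it crosses the grid. A \emph{path} is a pair of non-decreasing functions $\xi,\eta\colon[\Delta]\to[-\infty,\infty]$, at least one of which never takes the value $-\infty$. We extend both functions to integers $x>\Delta$ by their values at $\Delta$. For a point $q$ with positive integer coordinates, let
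\[\tau(q)=\max\{\xi(q_1),\eta(q_2)\}.\]
The function $\tau$ is order-preserving and takes joins to maxima. For a generator or relation $s$, we call $\tau(s):=\tau(\gr s)$ its \emph{entry time}. Let $F(t)$ and $R(t)$ be the spans of the generators and of the relation vectors with entry time at most $t$. The \emph{restriction} of $M$ to the path is the one-parameter module $t\mapsto F(t)/R(t)$.

A line $\ell(t)=(\ell_1(t),\ell_2(t))$ gives the path
\[\xi(x)=\inf\{t\mid\ell_1(t)\ge x\},\qquad\eta(y)=\inf\{t\mid\ell_2(t)\ge y\}\qquad(x,y\in[\Delta]),\]
and the restriction to this path is $M^\ell$. On $[\Delta]$, each of these two functions is either affine and increasing, or takes only the values $\pm\infty$. The second case occurs for vertical and horizontal lines. Elements with entry time $\infty$ play no role, and we ignore them.

\subsection{The Elder Rule}
Fix a path, and write $b_g=\tau(g)$ for $g\in\Gen$. Choose a total order on the generators in which $b_g$ is non-decreasing. Let $P_g$ be the span of the generators preceding $g$, and let
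\[d_g=\min\{t\ge b_g\mid g\in P_g+R(t)\}.\]
Here and below, $\min\emptyset=\infty$. The following is standard.

\begin{lemma}\label{lem:elder}
The barcode of the restriction is $\{[b_g,d_g)\mid b_g<d_g\}$.
\end{lemma}
\begin{proof}
For $s\le t$, the rank of the map from $s$ to $t$ is $\dim(F(s)+R(t))-\dim R(t)$. The generators with $b_g\le s$ form an initial segment of the order. Add them to $R(t)$ one at a time. The dimension increases at $g$ exactly when $g\notin P_g+R(t)$, that is, when $t<d_g$. Hence the rank is the number of $g$ with $b_g\le s\le t<d_g$. These ranks determine the barcode.
\end{proof}

\subsection{Matrix Reduction}\label{sec:matrix}
For a non-zero column vector $z$, let $\low(z)$ be the largest index of a non-zero entry. Let $A$ be a matrix with linearly independent columns $A_1,A_2,\ldots$. The standard persistence algorithm adds multiples of columns to later columns until it obtains columns $A'_j$ with distinct values of $\low$. The pairs $(\low(A'_j),j)$ form the \emph{persistence pairing} of $A$. When vectors have distinct values of $\low$, the $\low$ of a linear combination is the largest value among the vectors involved. It follows that
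\begin{equation}\label{eq:low}
\low(A'_j)=\min\bigl\{\low(z)\bigm| z\in A_j+\Span\{A_i\mid i<j\}\bigr\}.
\end{equation}
The pairing is determined by the ranks of the lower-left submatrices of $A$ \cite{CEM}. After reversing the order of the rows, it is the \emph{rank profile matrix} of $A$. For a matrix with $O(m)$ rows and columns, this can be computed in $O(m^\omega)$ time and $O(m^2)$ memory \cite{DPS}.

\section{The Lifetime Table}\label{sec:table}
We first show that the space $P_g$ depends on the path only through the point at which $g$ enters. We then express $d_g$ in terms of thresholds, and define the table by sampling them.

\subsection{Entry Points}
Let $S$ be either $\Gen$ or $\Rel$. For $i\in\{1,2\}$, fix once and for all a total order $\prec_i$ on $S$ in which the $i^{\mathrm{th}}$ coordinate of the grade is non-decreasing.

\begin{definition}\label{def:entry}
Fix a path, and let $s\in S$ have entry time $b<\infty$.
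\begin{itemize}
\item If $\xi(s_1)=b$, then $s$ has \emph{type 1}. We let $y_s=\max\{y\in[\Delta]\mid\eta(y)\le b\}$ and $a_s=(s_1,y_s)$.
\item Otherwise, $\xi(s_1)<b=\eta(s_2)$, and $s$ has \emph{type 2}. We let $y_s=\max\{x\in[\Delta]\mid\xi(x)<b\}$ and $a_s=(y_s,s_2)$.
\end{itemize}
We call $a_s$ the \emph{entry point} of $s$. The \emph{path order} on $S$ sorts by entry time. Among elements with equal entry time, it puts type 2 before type 1, and it sorts those of type $i$ by $\prec_i$.
\end{definition}

Thus $y_s$ is the position at which the path crosses the upward ray (type 1) or the rightward ray (type 2) from $\gr(s)$. From now on, $P_g$ and $d_g$ refer to the path order.

\begin{lemma}\label{lem:entry}
Let $s\in S$ have entry time $b<\infty$, type $i$, and entry point $a$. Let $j=3-i$.
\begin{enumerate}[label=(\roman*)]
\item We have $\gr(s)\le a$ and $\tau(a)=b$. If $a_1<\Delta$ then $\xi(a_1+1)\ge b$, and if $a_2<\Delta$ then $\eta(a_2+1)\ge b$.
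\item The elements preceding $s$ in the path order are exactly those $s'$ with $s'\prec_i s$ and $s'_j\le y_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from the definitions. For (ii), suppose first that $s'\prec_i s$ and $s'_j\le y_s$. Then $\gr(s')\le a$, so $\tau(s')\le b$. If $\tau(s')<b$, we are done, so assume $\tau(s')=b$. If $i=1$, then $s'$ precedes $s$ whichever type it has. If $i=2$, then $\xi(s'_1)\le\xi(y_s)<b$, so $s'$ has type 2 and again precedes $s$.

Conversely, suppose that $s'$ precedes $s$. Let $i=1$. Then $\eta(s'_2)\le b$, so $s'_2\le y_s$. If $\xi(s'_1)<b=\xi(s_1)$, then $s'_1<s_1$, so $s'\prec_1s$. Otherwise $s'$ has entry time $b$ and type 1, and $s'\prec_1s$ by the tie-breaking rule. Now let $i=2$. Either $\tau(s')<b$, or $s'$ has entry time $b$ and type 2. In both cases $\xi(s'_1)<b$, so $s'_1\le y_s$. In the first case, $\eta(s'_2)<\eta(s_2)$ gives $s'\prec_2s$, and in the second the tie-breaking rule does.
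\end{proof}

\subsection{Thresholds}
A \emph{graded list} is a finite sequence of vectors $z_1,\ldots,z_n$ in a vector space, each with an integer \emph{position} $x_j$ and an integer \emph{height} $h_j$, such that $x_1\le\cdots\le x_n$. The \emph{threshold} of $z_j$ is
\[\theta_j=\min\bigl\{y\ge h_j\bigm| z_j\in\Span\{z_l\mid l<j,\ h_l\le y\}\bigr\}.\]
It is either $\infty$ or the height of a member of the list. The span in this definition grows with $y$. So for $y\ge h_j$, it contains $z_j$ if and only if $y\ge\theta_j$. Adding vectors one at a time, as in Lemma~\ref{lem:elder}, we obtain
\begin{equation}\label{eq:count}
\dim\Span\{z_j\mid x_j\le x,\ h_j\le y\}=\bigl|\{j\mid x_j\le x,\ h_j\le y<\theta_j\}\bigr|.
\end{equation}

Let $\N=\{0,1,2,\ldots\}$. For $i\in\{1,2\}$ and $w\in\N^2$, we define a graded list $L_i(w)$. It contains each generator $g$, placed at $\gr(g)$, and each relation vector $Q_r$, placed at $\gr(r)-w$. The position is the $i^{\mathrm{th}}$ coordinate, and the height is the other coordinate. Among members with the same position, the relations come first, and the generators are sorted by $\prec_i$. We write
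\[T_i(g,w)\]
for the threshold of $g$ in $L_i(w)$. Increasing $w$ moves the relations earlier in the list and lowers their heights. Hence $T_i(g,w)$ is non-increasing in $w$.

The next result describes the whole fibered barcode exactly in terms of these numbers.

\begin{theorem}\label{thm:exact}
Fix a path, and let $g$ be a generator of type $i$. Then
\[d_g=\min\{\tau(a_g+w)\mid w\in\N^2,\ T_i(g,w)\le y_g\}.\]
If $d_g<\infty$, the minimum is attained by some $w$ with $a_g+w\in[\Delta]^2$.
\end{theorem}
\begin{proof}
Consider the members of $L_i(w)$ which come before $g$ and have height at most $y_g$. By Lemma~\ref{lem:entry}\,(ii), the generators among them span $P_g$. The relations among them are those with $\gr(r)-w\le a_g$. Since $y_g$ is at least the height of $g$, it follows that
\[T_i(g,w)\le y_g\iff g\in P_g+R_{a_g+w}.\]
Suppose that this holds and that $t=\tau(a_g+w)$ is finite. Then $t\ge\tau(a_g)=b_g$ and $R_{a_g+w}\subset R(t)$, so $d_g\le t$.

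Conversely, suppose $d_g<\infty$. Let $q\in[\Delta]^2$ be the join of $a_g$ and the grades of all relations with entry time at most $d_g$. Then $\tau(q)\le d_g$ and $R(d_g)\subset R_q$. Hence $w=q-a_g$ satisfies $T_i(g,w)\le y_g$ and $\tau(a_g+w)\le d_g$.
\end{proof}

\begin{example}
Let $g$ and $h$ have grades $(1,2)$ and $(2,1)$, with one relation $g-h$ at $(4,4)$. Then $T_1(h,w)=\infty$ for $w_1<2$, and $T_1(h,w)=\max\{2,4-w_2\}$ otherwise. A line of positive slope that crosses $x=2$ at a height in $[1,2)$ meets $h$ before $g$, and the bar of $h$ is infinite. If the line crosses higher up, the bar of $h$ ends when the relation enters.
\end{example}

\subsection{Definition of the Table}\label{sec:def}
Define the set of \emph{offsets}
\[W=\{0,1\}\cup\bigl\{1+\lfloor(1+\eps)^j\rfloor\bigm|0\le j\le\lceil\log_{1+\eps}\Delta\rceil\bigr\}.\]
Since $\log_2(1+\eps)\ge\eps$, we have $|W|\le K$. For an integer $0\le u\le\Delta$, let $\bar u$ be the least element of $W$ with $\bar u\ge u$. Then
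\begin{equation}\label{eq:round}
\bar u=u\ \text{ if }u\le1,\qquad\bar u-1\le(1+\eps)(u-1)\ \text{ if }u\ge2.
\end{equation}
To see the inequality, take the least $j\geq 0$ with $(1+\eps)^j\ge u-1$. For a vector $w$, we define $\bar w$ coordinatewise.

We also use two shorter lists. For $i\in\{1,2\}$, let $L_i^{\Rel}$ consist of the relation vectors alone, placed at their own grades and sorted by $\prec_i$.

\begin{definition}
The \emph{lifetime table} $\Tab$ consists of the grades of $Q$, together with the thresholds of all members of the lists $L_i(w)$ and $L_i^{\Rel}$, for $i\in\{1,2\}$ and $w\in W^2$.
\end{definition}

The basic query uses only the grades of the generators and the numbers $T_i(g,w)$. The thresholds of the relations are needed for parts (ii) and (iv) of Theorem~\ref{thm:query}.

\begin{proof}[Proof of Theorem~\ref{thm:build}\,(i)]
There are at most $2K^2+2$ lists, each of length at most $m$. A finite threshold is the height of a member of its list, so it can be specified by naming a generator or relation, using $O(\log m)$ bits. The grades take $O(m\log\Delta)=O(mK)$ bits.
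\end{proof}

\section{Querying the Lifetime Table}\label{sec:query}

\subsection{The Query Procedure}
Given a line $\ell$, we do the following for each generator $g$ with $b_g<\infty$. We compute its type $i$ and its entry point $a_g$, and we set
\[\tilde d_g=\min\{\tau(a_g+w)\mid w\in W^2,\ T_i(g,w)\le y_g\}.\]
If $b_g<\tilde d_g$, we report the bar $[b_g,\tilde d_g)$.

\subsection{Correctness of the Query Procedure}

\begin{theorem}\label{thm:correct}
For every line and every generator $g$ with $b_g<\infty$, we have $\tilde d_g\ge d_g$. If $d_g<\infty$, then
\[\tilde d_g\le d_g+\eps\,(d_g-b_g).\]
In particular, the reported barcode is an $\eps$-approximation of $\B(M^\ell)$.
\end{theorem}
\begin{proof}
We drop the subscript $g$. The first inequality follows from Theorem~\ref{thm:exact}, because $W^2\subset\N^2$. Suppose $d<\infty$, and let $w$ attain the minimum in that theorem, with $a+w\in[\Delta]^2$. Then $T_i(g,\bar w)\le T_i(g,w)\le y$, so
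\begin{equation}\label{eq:sandwich}
d=\tau(a+w)\le\tilde d\le\tau(a+\bar w)=\max\{\xi(a_1+\bar w_1),\eta(a_2+\bar w_2)\}.
\end{equation}
We bound the first term of the maximum; the second is handled in the same way.

If $w_1\le1$, then $\bar w_1=w_1$, and the term is at most $d$. Suppose $w_1\ge2$. Then $a_1<\Delta$. Put $t=\xi(a_1+1)$. By Lemma~\ref{lem:entry}\,(i), $b\le t\le\xi(a_1+w_1)\le d$. So $t$ is finite, and $\xi$ is affine on $[\Delta]$. Beyond $\Delta$, the function $\xi$ lies below its affine extension. Now \eqref{eq:round} gives
\[\xi(a_1+\bar w_1)-t\le(1+\eps)\bigl(\xi(a_1+w_1)-t\bigr)\le(1+\eps)(d-t).\]
Hence $\xi(a_1+\bar w_1)\le d+\eps(d-t)\le d+\eps(d-b)$, as required.

The two inequalities show that $\tilde d=b$ if and only if $d=b$, and that $\tilde d=\infty$ if and only if $d=\infty$. The last assertion now follows from Lemma~\ref{lem:elder}.
\end{proof}

\begin{remark}\label{rem:real}
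The inequalities \eqref{eq:sandwich} hold for every path, so the same table answers queries along any monotone curve. This also gives a version for arbitrary real grades. Number the distinct $x$-coordinates of the grades in increasing order, and likewise the $y$-coordinates, so that we may take $\Delta=m$. A line becomes the path which lists the times at which it reaches these coordinates, and entry points are found by binary search. Births are again exact. Suppose that the closure of a finite bar meets $u$ vertical and $v$ horizontal grid lines. By \eqref{eq:round} and \eqref{eq:sandwich}, its reported death is no earlier than its true death. It is no later than the time by which the line has passed $\lfloor\eps u\rfloor$ further vertical and $\lfloor\eps v\rfloor$ further horizontal grid lines, or all that remain.
\end{remark}

\subsection{Complexity of Queries}\label{sec:cost}

\begin{proof}[Proof of Theorem~\ref{thm:query}\,(i)]
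Computing $b_g$, the type $i$ and $a=a_g$ takes constant time. The sequences $(\xi(a_1+u))_{u\in W}$ and $(\eta(a_2+v))_{v\in W}$ are non-decreasing. For a finite $t\ge b_g$, let $u(t)$ and $v(t)$ be the largest offsets whose terms are at most $t$. They exist because $\tau(a)=b_g$, and we find them in time $O(\log K)$. Since $T_i(g,\cdot)$ is non-increasing,
\[\tilde d_g\le t\iff T_i\bigl(g,(u(t),v(t))\bigr)\le y_g.\]
If $\tilde d_g$ is finite, it is a term of one of the two sequences. A binary search in each sequence therefore finds it with $O(\log K)$ such tests. Correctness is Theorem~\ref{thm:correct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}\,(ii)]
Call a relation $r$ \emph{effective} if $\tau(r)<\infty$ and $Q_r$ is not in the span of the relation vectors preceding it in the path order. By Lemma~\ref{lem:entry}\,(ii), a relation of type $i$ is effective if and only if $y_r$ is less than its threshold in $L_i^{\Rel}$. The number of effective relations with entry time at most $t$ is $\dim R(t)$. By Lemma~\ref{lem:elder},
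\[\dim R(t)=\dim F(t)-\dim\bigl(F(t)/R(t)\bigr)=|\{g\mid d_g\le t\}|.\]
So the multiset $D$ of finite values $d_g$ is the multiset of entry times of effective relations, and we can compute it in time $O(m)$.

For each $g$ with $\tilde d_g<\infty$, Theorem~\ref{thm:correct} shows that $d_g$ lies in the known interval
\[I_g=\Bigl[\,b_g+\frac{\tilde d_g-b_g}{1+\eps},\ \tilde d_g\Bigr].\]
Hence there is a perfect matching between these intervals and $D$ in which every interval contains its partner. The greedy rule finds such a matching in time $O(m\log m)$: scan $D$ in increasing order, and give each point to the unmatched interval containing it that ends first \cite{Glover}. If $d'_g$ is the partner of $I_g$, then
\[(d_g-b_g)/(1+\eps)\le d'_g-b_g\le(1+\eps)(d_g-b_g).\]
We report the non-empty intervals $[b_g,d'_g)$, together with the infinite bars. The empty intervals are the same as before, so the remaining deaths are exactly those of $\B(M^\ell)$.
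\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}\,(iii)]
Call a generator $g$ of type $i$ \emph{active} if $y_g<T_i(g,0)$. By Theorem~\ref{thm:exact}, a generator that is not active has $d_g=b_g$, so we need only process the active ones. Unwinding Definition~\ref{def:entry}, $g$ is active if and only if $\ell$ meets one of the segments
\[\{g_1\}\times[g_2,T_1(g,0)),\qquad(g_1,T_2(g,0)]\times\{g_2\},\]
which may be empty or unbounded. Meeting a given segment is a condition on the sides of $\ell$ on which its at most two endpoints lie. A two-level partition tree on $O(m)$ segments has size $O(m\log m)$, is built in time $O(m^{1+\delta})$, and reports the $k'$ segments satisfying this condition in time $O(m^{1/2+\delta}+k')$ \cite[Section 16.2]{dBCKO}. We spend $O(\log^2K)$ time on each reported generator.

It remains to check that $k'=k$. A small upward translation of $\ell$ does not change which segments it meets, so we may assume that $\ell$ avoids $\Z^2$. Then $\xi$ and $\eta$ are strictly increasing on $[\Delta]$ and have no value in common. By Lemma~\ref{lem:entry}\,(i), $\tau(q)>b_g$ for every $q\in[\Delta]^2$ with $q\ge a_g$ and $q\ne a_g$. Theorem~\ref{thm:exact} then shows that $d_g>b_g$ for every active $g$.
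\end{proof}

\subsection{Rank Queries}

\begin{proof}[Proof of Theorem~\ref{thm:query}\,(iv)]
If a coordinate of $a$ is less than 1, then $M_a=0$, and we return 0. Otherwise, round the coordinates of $a$ and $a'$ down to the nearest elements of $[\Delta]$, obtaining $q$ and $q'$. This changes none of the spaces $F_a$, $R_a$, $F_{a'}$, $R_{a'}$. Let $w=q'-q$. Since $w_j-1\le a'_j-a_j$ for $j=1,2$, \eqref{eq:round} gives
\[q'\le q+\bar w\le a'+\eps(a'-a).\]
So $\rank M_{q,q+\bar w}$ is a valid answer. By \eqref{eq:rank}, it equals $\dim(F_q+R_{q+\bar w})-\dim R_{q+\bar w}$. These two terms are given by \eqref{eq:count}, applied to $L_1(\bar w)$ at $q$ and to $L_1^{\Rel}$ at $q+\bar w$.

Because $h_j\le\theta_j$, the right side of \eqref{eq:count} is the number of points $(x_j,h_j)$ below $(x,y)$ in the product order, minus the number of points $(x_j,\theta_j)$ below $(x,y)$. For $m$ points, such counts can be answered in time $O(\log m)$ by a structure of size $O(m)$, built in time $O(m\log m)$ \cite{Chazelle}. We keep two such structures for each list.
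\end{proof}

\begin{remark}
The multiparameter landscape $\lambda_j(a)$ of \cite{Vipond} is the supremum of those $t\ge0$ for which the map from $a-(t,t)$ to $a+(t,t)$ has rank at least $j$, or 0 if there are none. For any $t>0$, a single rank query certifies either $\lambda_j(a)\ge t$ or $\lambda_j(a)\le(1+2\eps)t$.
\end{remark}

\section{Computing the Lifetime Table}\label{sec:compute}

\subsection{Reduction to One-Parameter Persistence}\label{sec:reduce}
Consider a graded list $z_1,\ldots,z_n\in\kk^N$, and let $Z$ be the matrix with these columns. Choose a permutation $\pi$ of $[n]$ that sorts the list by height, so that $\pi(j)<\pi(l)$ implies $h_j\le h_l$. Let $\Pi$ be the permutation matrix whose $j^{\mathrm{th}}$ column has its 1 in row $\pi(j)$, and let
\[A=\begin{pmatrix}\Pi\\Z\end{pmatrix}.\]
The columns of $A$ are linearly independent.

\begin{lemma}\label{lem:reduce}
Let $(e,j)$ belong to the persistence pairing of $A$. If $e>n$, then $\theta_j=\infty$. Otherwise, $\theta_j=h_{\pi^{-1}(e)}$.
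\end{lemma}
\begin{proof}
By \eqref{eq:low}, $e$ is the minimum of $\low(Ac)$ over all vectors $c$ with $c_j=1$ and $c_l=0$ for $l>j$. We have $\low(Ac)\le n$ if and only if $Zc=0$. Thus $e>n$ exactly when $z_j$ is independent of the earlier vectors, which means that $\theta_j=\infty$.

If $Zc=0$, then $\low(Ac)=\max\{\pi(l)\mid c_l\ne0\}$. Since $\pi$ sorts by height, $h_{\pi^{-1}(e)}$ is therefore the minimum of $\max\{h_l\mid c_l\ne0\}$ over all such $c$ with $Zc=0$. This is the definition of $\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}\,(ii)]
Apply Lemma~\ref{lem:reduce} to each of the at most $2K^2+2$ lists. Here $n,N\le m$. The columns of $Z$ are columns of $Q$ and unit vectors, which gives the stated bounds on $A$. Each pairing takes $O(m^\omega)$ time and $O(m^2)$ memory by Section~\ref{sec:matrix}. We process the lists one at a time and keep only their thresholds.
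\end{proof}

\subsection{Homology of a Bifiltered Complex}\label{sec:complex}
Given a bifiltered complex, let $Q$ be the presentation whose generators are the $p$-simplices and whose relations are the boundaries of the $(p+1)$-simplices. Then $F_a$ and $R_a$ are the $p$-chains and $p$-boundaries at $a$, and the homology is $H_a=(F_a\cap\ker\partial)/R_a$. Fix a path. Call a $p$-simplex $g$ \emph{positive} if $\partial g\in\partial P_g$.

\begin{lemma}\label{lem:positive}
The barcode of the restriction of $H$ is $\{[b_g,d_g)\mid g\textup{ positive},\ b_g<d_g\}$, where $d_g$ is defined using $Q$. If $g$ is not positive, then $d_g=\infty$.
\end{lemma}
\begin{proof}
If $g\in P_g+R(t)$, then $\partial g\in\partial P_g$. This gives the second claim. For each positive $g$, choose a cycle $z_g\in g+P_g$. The cycles $z_g$ belonging to any initial segment of the path order form a basis for the cycles in the span of that segment. Since $R(t)$ consists of cycles,
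\[g\in P_g+R(t)\iff z_g\in P_g+R(t)\iff z_g\in(P_g\cap\ker\partial)+R(t).\]
The first claim follows by applying the proof of Lemma~\ref{lem:elder} to the vectors $z_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We store $\Tab$, together with the thresholds $\theta^i_g$ of two more lists. The $i^{\mathrm{th}}$ of these consists of the vectors $\partial g$, placed at $\gr(g)$ and sorted by $\prec_i$. Lemma~\ref{lem:reduce} computes these thresholds as well. By Lemma~\ref{lem:entry}\,(ii), a generator $g$ of type $i$ is positive if and only if $y_g\ge\theta^i_g$.

For queries (i) and (ii), we proceed as before and discard the generators that are not positive, as justified by Lemma~\ref{lem:positive}. For (iii), we use the segments $\{g_1\}\times[\theta^1_g,T_1(g,0))$ and $(\the\theta_g,T_2(g,0)]\times\{g_2\}$, where the left endpoint of the second is $\theta^2_g$. For (iv), note that $\partial$ maps $F_a+R_{a'}$ onto $\partial F_a$ with kernel $(F_a\cap\ker\partial)+R_{a'}$. Hence
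\[\rank H_{a,a'}=\dim(F_a+R_{a'})-\dim\partial F_a-\dim R_{a'},\]
and the new term is given by \eqref{eq:count} for one of the two new lists.

Now let $p=0$. Every vertex is positive. Add a new node $o$, and regard the basis vector $g$ as an edge from $o$ to $g$, and the relation $g-g'$ as an edge from $g$ to $g'$. Over any field, one of these vectors lies in the span of others if and only if the corresponding edges connect its endpoints. Weight each edge by its height. Process a list in order, maintaining a minimum spanning forest of the edges seen so far. If the endpoints of the next edge lie in different trees, its threshold is $\infty$. Otherwise, its threshold is the maximum of its own height and the heights on the forest path between its endpoints. Dynamic trees \cite{ST} support this query, and the update of the forest, in $O(\log m)$ amortized time. So each list takes time $O(m\log m)$.
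\end{proof}

\section{A Lower Bound on Size}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. We first construct modules whose approximate fibered barcodes reveal whether certain minors of a matrix vanish. We then show that these minors can vanish in many different patterns.

Let
\[n=\lfloor m/4\rfloor,\qquad J=\Bigl\lfloor\min\Bigl\{\sqrt{n/2},\ \frac{\ln\Delta}{16\eps}\Bigr\}\Bigr\rfloor.\]
The hypotheses of the theorem give $J\ge1$ and $J^2=\Omega(\min\{m,K^2\})$. We consider matrices $X$ over $\kk$ with rows indexed by $[n]$ and columns indexed by $[J]^2$. For $\sigma\in[J]^2$, let $C_\sigma=\{\sigma'\in[J]^2\mid\sigma'\ge\sigma\}$. For $J^2\le i\le n$, let $X(i,\sigma)$ be the square submatrix with columns $C_\sigma$ and with the $|C_\sigma|$ consecutive rows ending at row $i$. The \emph{pattern} of $X$ is the set of pairs $(i,\sigma)$ for which $X(i,\sigma)$ is invertible.

\subsection{Reading Minors from Approximate Barcodes}
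Let $\rho=1+4\eps$. Define integers
\[c_0=0,\qquad c_1=n,\qquad c_{k+1}=\lceil\rho(c_k+n)\rceil-n\quad(k\ge1).\]
For all $k\ge0$ and $1\le\alpha\le n$, we have
\begin{equation}\label{eq:gap}
c_{k+1}+\alpha\ge\rho\,(c_k+\alpha).
\end{equation}
Given $X$, define a presentation $Q_X$ with the following generators and relations:
\begin{itemize}
\item for $l\in[n]$, a generator $g_l$ at $(l-n-1,-l)$;
\item for $\sigma\in[J]^2$, a generator $h_\sigma$ at $(0,0)$;
\item for $l\in[n]$, the relation $g_l-\sum_\sigma X_{l,\sigma}h_\sigma$ at $(0,0)$;
\item for $\sigma\in[J]^2$, the relation $h_\sigma$ at $(c_{2\sigma_1},0)$ and again at $(0,c_{2\sigma_2})$.
\end{itemize}
Their total number is $2n+3J^2\le m$. By induction, $c_k+n\le(2n+k-1)\rho^{k-1}$ for $k\ge1$. Hence
\[c_{2J}+n+1\le4n\,e^{8\eps J}\le m\sqrt\Delta\le\Delta.\]
After translating by $(n+1,n+1)$, all grades thus lie in $[\Delta]^2$. We continue to use the untranslated coordinates. Let $M$ be the module presented by $Q_X$.

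\begin{lemma}\label{lem:read}
For each pair $(i,\sigma)$, there is a line $\ell$, independent of $X$, such that any $\eps$-approximation of $\B(M^\ell)$ determines $\rank X(i,\sigma)$.
\end{lemma}
\begin{proof}
Let $i_0=i-|C_\sigma|+1\geq 1$, and put
\[a=(i-n-1,-i_0),\qquad a'=(c_{2\sigma_1-1},c_{2\sigma_2-1}).\]
The generators of grade at most $a$ are $g_{i_0},\ldots,g_i$. The space $M_{a'}$ has basis $\{h_{\sigma'}\mid\sigma'\in C_\sigma\}$. Therefore $\rank M_{a,a'}=\rank X(i,\sigma)$. Let $\ell(t)=a+t(a'-a)$. Then this rank is the number of bars $[b,d)$ of $M^\ell$ with $b\le0$ and $d>1$. We show that an $\eps$-approximation has the same number of such bars.

Every bar is finite, since $M$ vanishes far enough along $\ell$. Every birth is at least $-1$, because $a'_1-a_1\ge n$ and each generator has first coordinate at least $a_1-n$. Every death is the entry time of a relation. It is therefore a ratio $(c_k+\alpha)/(c_{k'}+\alpha)$, with $k$ even, $k'$ odd and $\alpha\in\{-a_1,-a_2\}\subset[n]$. By \eqref{eq:gap}, either $d\le1/\rho$ or $d\ge\rho$. Let $[b,d')$ be the corresponding approximate bar, so that $|d'-d|\le\eps(d+1)$. Since $\eps\le1/12$, we have $1/\rho\le1-3\eps$. In the first case,
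\[d'\le1-3\eps+2\eps<1,\]
and in the second,
\[d'\ge(1-\eps)(1+4\eps)-\eps>1.\]
Births are unchanged, so the two counts agree.
\end{proof}

\subsection{Counting Patterns}

\begin{lemma}\label{lem:patterns}
Over any field, the matrices $X$ have at least $2^{nJ^2/8}$ distinct patterns.
\end{lemma}
\begin{proof}
We construct a random matrix whose pattern has entropy at least $nJ^2/8$. Choose the entries row by row. Within each row, follow a fixed order in which $\sigma$ comes after all other members of $C_\sigma$. For $i\ge J^2$, the entry $X_{i,\sigma}$ is then the last entry of $X(i,\sigma)$ to be chosen, and
\[\det X(i,\sigma)=\lambda_{i,\sigma}X_{i,\sigma}+\mu_{i,\sigma},\]
where $\lambda_{i,\sigma}$ and $\mu_{i,\sigma}$ depend only on earlier entries. If $i\ge J^2$ and $\lambda_{i,\sigma}\ne0$, choose $X_{i,\sigma}$ uniformly from $\{x,x+1\}$, where $x=-\mu_{i,\sigma}/\lambda_{i,\sigma}$. Otherwise, choose it uniformly from $\{0,1\}$.

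Given the earlier entries, each entry takes any particular value with probability at most $1/2$. We claim that, as a consequence, every fixed square submatrix is invertible with probability greater than $1/4$. The argument is a classical one, as in \cite{Odlyzko}. On a subspace of codimension $j$ of a space with ordered coordinates, there are $j$ coordinates, each of which is a function of the coordinates before it. So, given all previous rows of $X$, a row of the submatrix lies in a given subspace of codimension $j$ with probability at most $2^{-j}$. Applying this to the span of the previous rows of the submatrix, we see that its rows are independent with probability at least $\prod_{j\ge1}(1-2^{-j})>1/4$.

Up to sign, $\lambda_{i,\sigma}$ is a fixed minor of $X$, where the empty minor is 1. Hence it is non-zero with probability greater than $1/4$. Let $Y_{i,\sigma}$ be the indicator of the event that $X(i,\sigma)$ is invertible. Conditional on the entries preceding $X_{i,\sigma}$, this is a uniform random bit whenever $\lambda_{i,\sigma}\ne0$. Those entries also determine all earlier indicators. By the chain rule, the entropy of the pattern is at least
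\[\sum_{i=J^2}^{n}\ \sum_{\sigma\in[J]^2}\Pr(\lambda_{i,\sigma}\ne0)\ \ge\ \frac{(n-J^2+1)J^2}{4}\ \ge\ \frac{nJ^2}{8}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:read}, the string assigned to $Q_X$ determines the pattern of $X$. By Lemma~\ref{lem:patterns}, at least $2^{nJ^2/8}$ distinct strings occur. One of them has length $\Omega(nJ^2)=\Omega(m\min\{m,K^2\})$.
\end{proof}

\begin{remark}
The proof uses the exactness of births in Definition~\ref{def:approx}. We do not know the optimal dependence on $\eps$ and $\Delta$ if births may also move by $\eps$ times the length of the bar.
\end{remark}

\section{More Than Two Parameters}\label{sec:higher}
The construction extends to $n$-parameter modules. Here a line is an affine line whose direction vector has non-negative coordinates.

\begin{proposition}
Fix $n\ge2$. Let $M$ be an $n$-parameter module given by a presentation with $m$ generators and relations, and with grades in $[\Delta]^n$. In time $O(m^{\omega+n-2}K^n)$, we can compute a table of size $O(m^{n-1}K^n)$ which yields an $\eps$-approximation of $\B(M^\ell)$, for any line $\ell$, in time $O(m\log K\log(mK))$.
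\end{proposition}
\begin{proof}
A line gives crossing times $\xi_1,\ldots,\xi_n$, and $\tau(q)=\max_j\xi_j(q_j)$. Let $g$ have entry time $b$. Its type is the least $i$ with $\xi_i(g_i)=b$. Its entry point $a$ has $a_i=g_i$, and for $j\ne i$, the coordinate $a_j$ is the largest $x\in[\Delta]$ with $\xi_j(x)<b$ if $j<i$, or with $\xi_j(x)\le b$ if $j>i$. We break ties in entry time by decreasing type, and then by $\prec_i$.

The predecessors of $g$ are the generators $h\prec_ig$ with $h_j\le a_j$ for all $j\ne i$. Indeed, such an $h$ either enters before $b$, or enters at $b$ with type at least $i$, and in both cases it precedes $g$. Conversely, a predecessor $h$ has $\xi_j(h_j)<b$ for $j<i$ and $\xi_j(h_j)\le b$ for $j>i$. Moreover, either $\xi_i(h_i)<b$ or $h$ enters at $b$ with type $i$, and in both cases $h\prec_ig$. The proofs of Theorems~\ref{thm:exact} and~\ref{thm:correct} now apply coordinate by coordinate. They show that it suffices to be able to test whether $g\in P_g+R_{a+w}$, for $w\in W^n$.

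Fix $i$ and $w$, shift the relations by $-w$, and choose one coordinate other than the $i^{\mathrm{th}}$ to serve as the height. The values of $a$ in the remaining $n-2$ coordinates single out the generators and shifted relations whose grades are at most $a$ in those coordinates. At most $(m+1)^{n-2}$ subsets arise in this way. For each, we form the graded list with position the $i^{\mathrm{th}}$ coordinate, and we store its thresholds, computed by Lemma~\ref{lem:reduce}. A test then consists of $n-2$ binary searches to locate the list, and one comparison. As in Section~\ref{sec:cost}, each generator needs $O(\log K)$ tests, and choosing the offset for a test takes time $O(\log K)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alonso} \'A.~J. Alonso. A sparse multicover bifiltration of linear size. \emph{Discrete Comput. Geom.}, 2026.

\bibitem{dBCKO} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

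\bibitem{BL} M.~B. Botnan and M.~Lesnick. An introduction to multiparameter persistence. In \emph{Representations of Algebras and Related Structures}, pages 77--150. EMS Press, 2023.

\bibitem{BOO} M.~B. Botnan, S.~Oppermann, and S.~Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. \emph{Found. Comput. Math.}, 25:1815--1874, 2025.

\bibitem{BOST} T.~Br\"ustle, S.~Oudot, L.~Scoccola, and H.~Thomas. Counts and end-curves in two-parameter persistence. Preprint, 2025.

\bibitem{CKMW} C.~Cai, W.~Kim, F.~M\'emoli, and Y.~Wang. Elder-rule-staircodes for augmented metric spaces. \emph{SIAM J. Appl. Algebra Geom.}, 5:417--454, 2021.

\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.}, 42:71--93, 2009.

\bibitem{Cerri} A.~Cerri, B.~Di~Fabio, M.~Ferri, P.~Frosini, and C.~Landi. Betti numbers in multidimensional persistent homology are stable functions. \emph{Math. Methods Appl. Sci.}, 36:1543--1557, 2013.

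\bibitem{Chazelle} B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM J. Comput.}, 17:427--462, 1988.

\bibitem{CDMW} N.~Clause, T.~K. Dey, F.~M\'emoli, and B.~Wang. Meta-diagrams for 2-parameter persistence. \emph{Discrete Comput. Geom.}, 2025.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and D.~Morozov. Persistent homology for kernels, images, and cokernels. In \emph{Proc. 20th ACM-SIAM Symposium on Discrete Algorithms}, pages 1011--1020, 2009.

\bibitem{CEM} D.~Cohen-Steiner, H.~Edelsbrunner, and D.~Morozov. Vines and vineyards by updating persistence in linear time. In \emph{Proc. 22nd Symposium on Computational Geometry}, pages 119--126, 2006.

\bibitem{DGIM} M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani. Maintaining stream statistics over sliding windows. \emph{SIAM J. Comput.}, 31:1794--1813, 2002.

\bibitem{DLM} T.~K. Dey, M.~Lavrenko, and S.~Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934, 2026.

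\bibitem{DPS} J.-G. Dumas, C.~Pernet, and Z.~Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. \emph{J. Symbolic Comput.}, 83:187--210, 2017.

\bibitem{Glover} F.~Glover. Maximum matching in a convex bipartite graph. \emph{Naval Res. Logist. Quart.}, 14:313--316, 1967.

\bibitem{Kerber} M.~Kerber et al. Shared matrix reduction for filtration families. arXiv:2612.26934, 2026.

\bibitem{LW15} M.~Lesnick and M.~Wright. Interactive visualization of 2-D persistence modules. arXiv:1512.00180, 2015.

\bibitem{LW22} M.~Lesnick and M.~Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. \emph{SIAM J. Appl. Algebra Geom.}, 6:267--298, 2022.

\bibitem{LW25} M.~Lesnick and M.~Wright. Fast queries of fibered barcodes. arXiv:2511.05837, 2025.

\bibitem{LCB} D.~Loiseaux, M.~Carri\`ere, and A.~J. Blumberg. Multi-parameter module approximation: an efficient and interpretable invariant for multi-parameter persistence modules with guarantees. \emph{J. Appl. Comput. Topol.}, 9, 2025.

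\bibitem{MP} D.~Morozov and A.~Patel. Output-sensitive computation of generalized persistence diagrams for 2-filtrations. arXiv:2112.03980, 2021.

\bibitem{MS} D.~Morozov and L.~Scoccola. Computing Betti tables and minimal presentations of zero-dimensional persistent homology. In \emph{Proc. 41st Symposium on Computational Geometry}, article 69, 2025.

\bibitem{Odlyzko} A.~M. Odlyzko. On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{Sheehy} D.~R. Sheehy. Linear-size approximations to the Vietoris--Rips filtration. \emph{Discrete Comput. Geom.}, 49:778--796, 2013.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.}, 26:362--391, 1983.

\bibitem{Vipond} O.~Vipond. Multiparameter persistence landscapes. \emph{J. Mach. Learn. Res.}, 21(61):1--38, 2020.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson. Computing persistent homology. \emph{Discrete Comput. Geom.}, 33:249--274, 2005.

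\end{thebibliography}
}

\end{document}
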